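# Supersingular MASAs in McDuff factors and the absence of s-MASAs in ultraproducts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every separable McDuff II₁ factor $M$, for instance the hyperfinite factor $R$, contains continuum many mutually disjoint supersingular MASAs. The only isomorphisms between corners of these inclusions $A\subset M$ are those implemented by unitaries of $A$. Moreover, every normal completely positive $A$-bimodular map on $M$ has the form $x\mapsto b_0E_A(x)+\sum_i b_i^*xb_i$ with $b_i\in A$. Using a coarse MASA of $R$ with this last property, we show that every MASA in an ultraproduct II₁ factor, or in any U-factor, has $\infty$ in its Pukánszky invariant. These factors therefore have no s-MASAs, which solves a problem of Hiatt and Popa.

## 0. Introduction

A maximal abelian $^*$-subalgebra (MASA) $A$ of a II₁ factor $M$ is *singular* when no unitary outside $A$ normalizes it. Dixmier found the first examples, in the hyperfinite factor $R$ [D54], and Popa showed that every separable II₁ factor contains one [P83].

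It is far more restrictive to ask that no automorphism of $M$ preserve $A$, or move one piece of $A$ onto another, apart from the unavoidable inner ones. Such MASAs are called *supersingular* [P14]. When $\mathrm{Out}(M)$ is countable, they can be constructed by excluding the automorphisms one at a time (see [P83], [P14]). This method does not apply to $R$, or to any McDuff factor $M\simeq M\overline\otimes R$. The familiar singular MASAs $L(H)\subset L^\infty(X)\rtimes H$ do not qualify either, since the dual action fixes them. We know of no earlier example of a supersingular MASA in a McDuff factor.

In [HP24], Hiatt and Popa studied the singular abelian rank of [BDIP23] for ultraproduct II₁ factors. They found that, under suitable forms of the continuum hypothesis, it does not tell these factors apart. (Some ultraproducts have since been distinguished by other means, see [Pe26], [AG26], [AT26].) They proposed finer ranks, among them the rank $\mathrm r_{\rm ss}$, which counts disjoint supersingular MASAs, and the rank $\mathrm r_{\rm s}$, which counts disjoint singular s-MASAs. Here $A$ is an *s-MASA* if $A\vee JAJ$ is maximal abelian in $\mathcal B(L^2M)$ [P16].

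They left open whether ultraproducts, or the more general U-factors, can have any s-MASA ([HP24], 3.4). The classical obstruction to s-MASAs comes from free entropy ([Dy97], [GP98]). It says nothing about factors with property Gamma, such as $R^\omega$.

We prove here that every separable McDuff factor $M$ contains continuum many mutually disjoint supersingular MASAs, so that $\mathrm r_{\rm ss}(M)=\mathfrak c$ (Theorem 3.1 and Corollary 3.3). We also prove that no U-factor, and in particular no ultraproduct II₁ factor, has an s-MASA (Corollary 3.4). In fact, if $B_1,B_2$ are any abelian subalgebras of such a factor $M$, then the $B_1$–$B_2$ bimodule $L^2M$ has a summand of infinite multiplicity. No set-theoretic hypothesis is used.

Both results come from one rigidity property. Every MASA $A\subset M$ has the obvious normal completely positive $A$-bimodular maps
$$x\mapsto b_0E_A(x)+\sum_{i\geq1} b_i^*xb_i,\qquad b_i\in A,\ b_0\geq0 .$$
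We construct MASAs that have no others, and call them *Schur MASAs*. Such a MASA is contained in no proper subfactor, and an automorphism that fixes it pointwise is inner (Proposition 1.2). The property also controls how $A'\cap\tilde M$ acts on $M$ in every larger factor $\tilde M$ (Theorem 1.3). This is what makes it useful in ultraproducts, where every MASA contains a conjugate of a given MASA of $R$.

The property is modelled on Haagerup's description of Schur multipliers on $\mathcal B(\mathcal H)$ (see [Sm91]) and on Rudolph's minimal self-joinings [Ru79]. Our MASAs are increasing unions of finite partitions, as in [T65], [P83], [P16], [P18]. The main new step is Lemma 2.2, a refinement of a given partition which works in all bimodules at once. It uses a commuting matrix algebra to select averaging unitaries, in a way reminiscent of [GP98] and of the zig-zag product [RVW02]. A second refinement, Lemma 2.3, rules out automorphisms that move $A$, by making the $A$-bimodule $L^2M$ asymmetric. For the use of this bimodule as an invariant, see [NS02] and [DSS06].

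Throughout, separable means with separable predual, $\tau$ is the normalized trace, and $(M)_1$ is the unit ball of $M$. Inner products are linear in the first variable. For a MASA $A\subset M$ we put $\mathcal H_A=L^2M\ominus L^2A$. For $f=\sum a_i\otimes b_i$ in the algebraic tensor product $A\odot A$ we write $f\cdot\xi=\sum a_i\xi b_i$. Since $A$ is abelian, $\|f\cdot\xi\|_2\le\|f\|\,\|\xi\|_2$.

## 1. Schur MASAs and their properties

**1.1. Definition.** Let $A$ be a MASA in a II₁ factor $M$.

$(a)$ $A$ is a *Schur MASA* if every normal completely positive $A$-bimodular map $\Phi:M\to M$ can be written as
$$\Phi(x)=b_0E_A(x)+\sum_{i\ge1}b_i^*xb_i,\tag{1.1}$$
with $b_i\in A$, $b_0\geq 0$ and $\sum_i b_i^*b_i$ bounded.

$(b)$ $A$ is *mixing* if $\langle a_m^*\xi a_m,\xi\rangle\to0$ for every $\xi\in\mathcal H_A$ and every bounded sequence $a_m\in A$ tending weakly to $0$. It is *coarse of infinite multiplicity* if $\mathcal H_A\simeq(L^2A\otimes L^2A)^{\oplus\infty}$ as $A$-bimodules.

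$(c)$ $A$ is *supersingular* if, whenever $p,q\in A$ are non-zero projections and $\theta:pMp\to qMq$ is an isomorphism with $\theta(Ap)=Aq$, we have $p=q$ and $\theta=\mathrm{Ad}\,u$ for some $u\in\mathcal U(Ap)$. Two MASAs $A_1,A_2$ are *disjoint* if no isomorphism between non-zero corners of $M$ carries a corner of $A_1$ onto a corner of $A_2$.

If $\theta\in\mathrm{Aut}(M)$ and $\theta(Ap)\subset A$, then $\theta(Ap)=A\theta(p)$ by maximality. Hence $(c)$ implies the conditions in ([HP24], 3.1), where triviality on $pMp$ is necessarily understood modulo $\mathcal U(A)$.

**1.2. Proposition.** *Let $A\subset M$ be a Schur MASA.*

*$(a)$ If $0\neq p\in A$ is a projection and $\theta\in\mathrm{Aut}(pMp)$ is the identity on $Ap$, then $\theta=\mathrm{Ad}\,u$ with $u\in\mathcal U(Ap)$.*

*$(b)$ If $A$ is also mixing, then every von Neumann algebra $A\subset Q\subset M$ has the form $Az_0\oplus\bigoplus_{j\geq1}z_jMz_j$, for a partition of $1$ by projections $z_j\in A$.*

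*Proof.* $(a)$ Write $\Phi(x)=\theta(pxp)$ as in (1.1). All $b_i$ lie in $Ap$, because $\Phi(1)=p$. Since $\theta$ is injective, $b=b_i$ is non-zero for some $i\geq1$. The map $x\mapsto b^*xb$ on $pMp$ is dominated by $\theta$ in the completely positive order. By Arveson's Radon–Nikodym theorem ([Ar69], 1.4.2), $b^*xb=\theta(x)T$ for some $T$ commuting with $pMp$. Then $T=b^*b\in pMp$, so $T$ is a positive scalar $\lambda$. Take $u=\lambda^{-1/2}b^*$.

$(b)$ Write $E_Q$ as in (1.1). For a completely positive map $\Psi$, the expression
$$\Psi(x^*x)-x^*\Psi(x)-\Psi(x^*)x+x^*\Psi(1)x$$
is positive and is additive in $\Psi$. It vanishes for $\Psi=E_Q$ and $x\in Q$. For $\Psi=b_i^*\cdot b_i$ it equals $[x,b_i]^*[x,b_i]$. Thus $b_i\in Q'\cap A=\mathcal Z(Q)$ for all $i\ge1$.

If $z$ is an atom of $\mathcal Z(Q)$, it follows that $E_Q$ acts as a scalar on $zMz\ominus Az$. So $Qz$ is either $Az$ or $zMz$. Being a factor, it is $zMz$.

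On the diffuse part $z_0$ of $\mathcal Z(Q)$, choose a Haar unitary $u\in\mathcal Z(Q)z_0$. For $x\in Qz_0\ominus Az_0$, mixing gives $\|x\|_2^2=\langle u^{*m}xu^m,x\rangle\to0$. Hence $Qz_0=Az_0$. $\square$

**1.3. Theorem.** *Let $A\subset R$ be a Schur MASA that is coarse of infinite multiplicity. Let $M$ be any II₁ factor containing $R$, and put $N=A'\cap M$. Then $L^2M$ contains an infinite multiple of a non-zero $N$–$N$ bimodule.*

*Proof.* Choose vectors $\eta_1,\eta_2,\dots\in L^2R\ominus L^2A$ with
$$\langle a\eta_mb,\eta_{m'}\rangle=\delta_{mm'}\tau(a)\tau(b),\qquad a,b\in A.$$
For $c\in N$, the map $x\mapsto E_R(c^*xc)$ on $R$ is normal, completely positive and $A$-bimodular. By (1.1), it acts on $L^2R\ominus L^2A$ as an element of $A\vee JAJ$. By polarization, so does $x\mapsto E_R(cxc')$, for all $c,c'\in N$.

Such an operator preserves each $\overline{A\eta_mA}$ and commutes with the bimodule isomorphisms $\eta_m\mapsto\eta_{m'}$. Therefore
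$$\langle c\eta_mc',\eta_{m'}\rangle=\delta_{mm'}\langle c\eta_1c',\eta_1\rangle,\qquad c,c'\in N.$$
So the bimodules $\overline{N\eta_mN}$ are mutually orthogonal and isomorphic. $\square$

## 2. Two ways of refining a partition

In this section we fix a II₁ factor $Q$, a finite set $F\subset(Q)_1$, an integer $n\geq2$ and $0<\varepsilon\le1$. A *system of size $l$* consists of $n$ partitions $(q_{s\alpha})_{\alpha=1}^l$, $1\le s\le n$, of $1$ into projections of trace $1/l$ in $Q\overline\otimes R$. We write $B_s$ for the span of the $s$-th partition. In Section 3, a system will refine the diagonal of $\mathbb M_n\otimes Q$ to $\bigoplus_se_{ss}\otimes B_s$.

We call the system *$(F,\varepsilon)$-mixing* if, for all $s\neq t$, $x,y\in F$, $a\in B_s$ and $b\in B_t$,
$$|\tau(a^*xby^*)-\overline{\tau(a)}\tau(b)\tau(xy^*)|\le\varepsilon\|a\|_2\|b\|_2.\tag{2.1}$$

**2.1. Lemma.** *There is a finitely supported probability measure $\mu$ on $\mathcal U(Q)$, invariant under $g\mapsto g^*$, with the following property. Put $\Psi(\xi)=\int g\xi g^*\,d\mu(g)$. Then for all $x,y\in F$ and all vectors $\xi,\eta$ in any $Q$-bimodule,*
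$$\|\Psi(x)-\tau(x)\|_2\le\varepsilon,\qquad|\langle x\Psi(\xi)y^*,\Psi(\eta)\rangle-\tau(xy^*)\langle\Psi(\xi),\Psi(\eta)\rangle|\le\varepsilon\|\xi\|\|\eta\|.$$

*Proof.* By Dixmier's averaging theorem [D57], there are unitaries $v_1,\dots,v_m\in Q$ with
$$\Big\|\frac1m\sum_jv_jzv_j^*-\tau(z)\Big\|\le\varepsilon^2/2,\qquad z\in F\cup FF^*.$$
Let $S=S^*$ be a finite set of unitaries which contains the $v_j$ and whose span contains $F$. Let $\mu_0$ be the average of $\delta_1$ and the uniform measure on $S$. The associated operator $\Psi_0$ is a positive contraction on every bimodule. For $\mu=\mu_0^{*r}$ we have $\Psi=\Psi_0^r$, and
$$\sum_{g\in S}\|g\Psi(\xi)-\Psi(\xi)g\|^2=4|S|\langle(1-\Psi_0)\Psi_0^{2r}\xi,\xi\rangle\le\frac{2|S|}r\|\xi\|^2.$$

Up to errors that are $o(1)\|\xi\|\|\eta\|$ as $r\to\infty$, uniformly over all bimodules, it follows that
$$\langle x\Psi(\xi)y^*,\Psi(\eta)\rangle\approx\langle xy^*\Psi(\xi),\Psi(\eta)\rangle\approx\langle v_jxy^*v_j^*\Psi(\xi),\Psi(\eta)\rangle.$$
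Averaging over $j$ gives the second inequality for large $r$. For the first, put $x_0=x-\tau(x)$. Then $\|\Psi(x_0)\|_2^2=\langle x_0,\Psi^2(x_0)\rangle\approx\langle v_jx_0v_j^*,\Psi^2(x_0)\rangle$, and we average over $j$ again. $\square$

**2.2. Lemma.** *There is an $(F,\varepsilon)$-mixing system with the following further properties.*

*$(a)$ Let $\xi_1,\dots,\xi_n$ be vectors in a $Q\overline\otimes R$-bimodule, with $\xi_s$ being $B_s$-central. Then there are vectors $\zeta_1,\dots,\zeta_n$ in a Hilbert space, with $\|\zeta_s\|\le\|\xi_s\|$, such that for all $s\ne t$ and $x,y\in F$,*
$$|\langle x\xi_ty^*,\xi_s\rangle-\tau(xy^*)\langle\zeta_t,\zeta_s\rangle|\le\varepsilon\|\xi_s\|\|\xi_t\|.$$

*$(b)$ $\|E_{B_s'\cap(Q\overline\otimes R)}(x)-\tau(x)\|_2\le\varepsilon$ for all $s$ and all $x\in F$.*

*$(c)$ $\sum_{\alpha,\beta}|\tau(q_{s\alpha}xq_{t\beta}y^*)-l^{-2}\tau(xy^*)|\le\varepsilon$ for all $s\neq t$ and $x,y\in F$.*

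*Proof.* Take $\mu$ and $\Psi$ from Lemma 2.1, applied with $\varepsilon/2$. Choose $d$ so large that $n^2|F|^2\sqrt{2/d}\le\varepsilon/2$, and let $v\in\mathbb M_d$ be the cyclic shift. Let $\tilde\mu$ be the law of $\pm\,g\otimes v^j\in Q\otimes\mathbb M_d$. Here $g$ has law $\mu$, the sign and $j\in\mathbb Z/d$ are uniform, and the three are independent.

For large $l$, choose independent unitaries $g_{s,i}$ with law $\tilde\mu$, for $1\le s\le n$ and $i\in\mathbb Z/l$. With probability tending to $1$ as $l\to\infty$, the following holds:

$(*)$ For all $s\neq t$ and $r\neq0$, the empirical distribution over $i\in\mathbb Z/l$ of $(g_{s,i},g_{t,i},g_{s,i+r},g_{t,i+r})$ is within $\varepsilon/2$ of $\tilde\mu^{\otimes4}$ in $\ell^1$-norm.

Indeed, each empirical frequency has the right mean, and it changes by at most $2/l$ when one variable is changed. By the bounded differences inequality, a fixed deviation has probability exponentially small in $l$. There are only $O(l)$ frequencies to control.

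Embed $\mathbb M_d\otimes\mathbb M_l$ in $R$. Let $C\subset\mathbb M_l$ be generated by the shift $u=\sum_ie_{i,i+1}$. Its minimal projections are $f_\alpha=\frac1l\sum_{i,j}\omega^{\alpha(i-j)}e_{ij}$, where $\omega=\exp(2\pi\sqrt{-1}/l)$. Put
$$W_s=\sum_ie_{ii}\otimes g_{s,i},\qquad q_{s\alpha}=W_s^*f_\alpha W_s.$$
For given $s\ne t$ and $x,y\in F$, write $h_i=g_{s,i}xg_{t,i}^*$ and $h_i'=g_{s,i}yg_{t,i}^*$. Thus $W_sxW_t^*=\sum_ie_{ii}\otimes h_i$, and similarly for $y$.

We first arrange $(c)$. We have
$$\tau(q_{s\alpha}xq_{t\beta}y^*)=l^{-3}\sum_{i,j}\omega^{(\beta-\alpha)(i-j)}\tau(h_ih_j'^*).$$
The terms with $i=j$ add up to $l^{-2}\tau(xy^*)$. For $i\ne j$, the random variable $\tau(h_ih_j'^*)$ has second moment at most $1/d$, because of the uniform power of $v$. Because of the signs, these variables are orthogonal for distinct unordered pairs $\{i,j\}$.

The expectation of the sum in $(c)$ is therefore at most $\sqrt{2/d}$. By Markov's inequality, $(c)$ holds for all $s,t,x,y$ with probability at least $1/2$. We fix $l$ and an outcome satisfying both $(c)$ and $(*)$.

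To prove $(a)$, write the bimodule as $L^2(\mathbb M_l)\otimes\mathcal K$, where $\mathcal K$ is a $Q\otimes\mathbb M_d$-bimodule. Since $W_s\xi_sW_s^*$ is $C$-central, it has the form $\sum_ru^r\otimes\xi_{s,r}$, with $\sum_r\|\xi_{s,r}\|^2=\|\xi_s\|^2$. Matrix multiplication gives
$$\langle x\xi_ty^*,\xi_s\rangle=\sum_{r\in\mathbb Z/l}\ \frac1l\sum_i\langle h_i\,\xi_{t,r}\,h_{i+r}'^*,\ \xi_{s,r}\rangle.\tag{2.2}$$

By $(*)$, we may replace each average over $i$ by the corresponding integral against a power of $\tilde\mu$. The error is at most $\frac\varepsilon2\|\xi_{t,r}\|\|\xi_{s,r}\|$ for each $r$, hence at most $\frac\varepsilon2\|\xi_t\|\|\xi_s\|$ in total. For $r\neq0$, the integral vanishes because of the signs. For $r=0$, it equals $\langle x\zeta_ty^*,\zeta_s\rangle$, where
$$\zeta_s=\int g^*\xi_{s,0}\,g\;d\tilde\mu(g)=\Psi\Big(\frac1d\sum_jv^{-j}\xi_{s,0}v^j\Big).$$
Lemma 2.1 now gives $(a)$.

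For (2.1), apply (2.2) in the trivial bimodule with $\xi_s=a$ and $\xi_t=b$. All $\xi_{s,r}$ and $\xi_{t,r}$ are then scalars, and the term $r=0$ is exactly $\overline{\tau(a)}\tau(b)\tau(xy^*)$. The other terms are bounded as above.

Finally, the conditional expectation in $(b)$ equals $W_s^*\big(1\otimes\frac1l\sum_ig_{s,i}xg_{s,i}^*\big)W_s$. By $(*)$, the average is within $\varepsilon/2$ of $\Psi(x)$, which proves $(b)$. $\square$

The second refinement is mixing too, but it leaves a detectable pattern on a prescribed set of indices. Let $\kappa=\exp(-1)$, and let $\mathbf 1$ denote the $l\times l$ matrix with all entries equal to $1$.

**2.3. Lemma.** *For every $I\subset\{1,\dots,n\}$ there is an $(F,\varepsilon)$-mixing system in $1\otimes R$ whose matrices $w^{st}=\big(l^2\tau(q_{s\alpha}q_{t\beta})\big)_{\alpha,\beta}$, $s\neq t$, have the following properties.*

*$(a)$ If $s\notin I$ or $t\notin I$, then $w^{st}=\mathbf 1$.*

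*$(b)$ If $s,t\in I$, there is a matrix $\gamma^{st}$ with entries in $[-1,1]$ such that*
$$\|\gamma^{st}\|\le\varepsilon l,\qquad\Big|l^{-2}\sum_{\alpha,\beta}\gamma^{st}_{\alpha\beta}w^{st}_{\alpha\beta}-\kappa\Big|\le\varepsilon.$$

*Proof.* We work in $\mathbb M_l^{\otimes(n+1)}\subset R$, with the tensor factors numbered $0,\dots,n$. For $s\notin I$, let $q_{s\alpha}$ be the diagonal minimal projections of the $s$-th factor. For $s\in I$, let them be the projections onto the columns of a Haar distributed unitary $U_s$ in the $0$-th factor, the $U_s$ being independent. Then $(a)$ is clear.

For distinct $s,t\in I$ we have $w_{\alpha\beta}=w^{st}_{\alpha\beta}=l\,|(U_s^*U_t)_{\alpha\beta}|^2$, and $U_s^*U_t$ is Haar distributed. As $l\to\infty$, any fixed number of entries of $\sqrt l\,U_s^*U_t$ converge, in law and in moments, to independent standard complex Gaussians. So the $w_{\alpha\beta}$ are asymptotically independent exponential variables of mean $1$.

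Put $\gamma_{\alpha\beta}=1_{\{w_{\alpha\beta}>1\}}-\kappa$. If $Y$ is either $\gamma$ or $w-\mathbf 1$, its entries are asymptotically centered, so
$$\mathbb E\|Y\|^4\le\mathbb E\,\mathrm{Tr}(YY^*YY^*)=l^4\,\mathbb E(Y_{11}Y_{12}Y_{21}Y_{22})+O(l^3)=o(l^4).$$
A second moment computation likewise shows that $l^{-2}\sum\gamma_{\alpha\beta}w_{\alpha\beta}$ converges in probability to
$$\int_0^\infty(1_{\{t>1\}}-\kappa)\,t\exp(-t)\,dt=\kappa.$$

For large $l$, some outcome thus satisfies $(b)$ and $\|w^{st}-\mathbf 1\|\le\varepsilon l$ for all $s\neq t$. The latter inequality gives (2.1), because $\tau(a^*xby^*)=\tau(xy^*)\tau(a^*b)$ for $a,b\in1\otimes R$. $\square$

## 3. Constructing Schur MASAs in McDuff factors

**3.1. Theorem.** *Every separable McDuff II₁ factor $M$ contains a family $(A^\sigma)_{\sigma\in\{0,1\}^{\mathbb N}}$ of mixing Schur MASAs with the following property. If $p\in A^\sigma$ and $q\in A^{\sigma'}$ are non-zero projections, and $\theta:pMp\to qMq$ is an isomorphism with $\theta(A^\sigma p)=A^{\sigma'}q$, then $\sigma=\sigma'$, $p=q$ and $\theta=\mathrm{Ad}\,u$ for some $u\in\mathcal U(A^\sigma p)$.*

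*Proof.* Write $M=M^{(0)}\overline\otimes R\overline\otimes R\overline\otimes\cdots$, with $M^{(0)}$ a II₁ factor. Let $M^{(k)}$ be the tensor product of $M^{(0)}$ and the first $k$ copies of $R$. Choose increasing finite sets $F_k\subset(M^{(k)})_1$ whose union is total in $L^2M$.

We construct increasing finite dimensional abelian algebras $A_k^\sigma\subset M^{(k)}$. Each has minimal projections of equal trace and depends only on the first $k$ digits of $\sigma$. We start with any such algebra $A_0^\sigma$ of dimension $2$, and we put
$$n_k=\max_\sigma\dim A_k^\sigma,\qquad\varepsilon_k=2^{-k}n_k^{-4}.$$

A *mark* is a pair $(w,c)$, where $w$ is a finite binary word and $c$ is a projection in the algebra $A^\sigma_{|w|}$ common to all $\sigma$ extending $w$. Only finitely many marks appear at each stage. By the usual bookkeeping, we assign to each odd $k$ a mark with $|w|\le k$, in such a way that every mark is used infinitely often.

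Given $A_k^\sigma$, of dimension $n$, write $M^{(k)}=\mathbb M_n\otimes Q$ with $A_k^\sigma$ as the diagonal. Let $F\subset(Q)_1$ be the set of matrix entries of the elements of $F_k$. We define
$$A_{k+1}^\sigma=\bigoplus_se_{ss}\otimes B_s\subset\mathbb M_n\otimes Q\overline\otimes R=M^{(k+1)},$$
using an $(F,\varepsilon_k)$-mixing system chosen as follows.

- If $k$ is even, use Lemma 2.2.
- If $k$ is odd with mark $(w,c)$, and $\sigma$ extends $w$, use Lemma 2.3 with $I=\{s:e_{ss}\le c\}$.
- If $k$ is odd and $\sigma$ does not extend $w$, use the trivial system $l=1$, so that $A_{k+1}^\sigma=A_k^\sigma$.

Let $A^\sigma$ be the weak closure of $\bigcup_kA_k^\sigma$. In parts $(a)$–$(c)$ we fix $\sigma$ and omit it from the notation. We write $E_k$ for the conditional expectation onto $A_k$.

$(a)$ *$A$ is a mixing MASA.* For even $k$ and $x\in F_k$, Lemma 2.2$(b)$ gives $\|E_{A_{k+1}'\cap M}(x)-E_k(x)\|_2\le\varepsilon_k$. Hence $E_{A'\cap M}=E_A$ on a total set, and $A$ is a MASA.

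Let $\mathcal D_k$ be the set of elements $pxq$, with $x\in F_k$ and $p,q\in A_k$ orthogonal projections. These sets increase, and their union $\mathcal D$ is total in $\mathcal H_A$. At step $k$, an element of $\mathcal D_k$ has zero diagonal, and its other entries lie in $F\cup\{0\}$.

For $x,y\in M$, define a bounded operator $T_{x,y}$ on $L^2A$ by $\langle T_{x,y}b,a\rangle=\tau(a^*xby^*)$. Let $x,y\in\mathcal D_k$, and let $a=\sum e_{ss}\otimes a_s$ and $b=\sum e_{tt}\otimes b_t$ lie in $A_{k+1}$. Then
$$\langle T_{x,y}b,a\rangle=\frac1n\sum_{s\ne t}\tau(a_s^*x_{st}b_ty_{st}^*).$$
By (2.1) and the Cauchy–Schwarz inequality, $\|E_{k+1}T_{x,y}E_{k+1}-E_kT_{x,y}E_k\|\le n_k\varepsilon_k$. Summing over the later steps, we obtain
$$\|T_{x,y}-E_kT_{x,y}E_k\|\le2^{1-k}n_k^{-3},\qquad x,y\in\mathcal D_k.\tag{3.1}$$
In particular, $T_{x,y}$ is compact for $x,y\in\mathrm{span}\,\mathcal D$. Since $\langle a^*xa,x\rangle=\langle T_{x,x}a,a\rangle$, it follows by density that $A$ is mixing.

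$(b)$ *$A$ is a Schur MASA.* Let $\Phi$ be normal, completely positive and $A$-bimodular. We may assume $\Phi(1)\le1$. Note that $\Phi(1)\in A'\cap M=A$. Averaging over $\mathcal U(A_k)$ and using normality shows that $\Phi$ commutes with $E_A$. Thus $\tau\circ\Phi\le\tau$, and $\Phi$ extends to a contraction of $L^2M$ preserving $\mathcal H_A$.

The correspondence associated with $\Phi$ is an $M$-bimodule with a vector $\xi$ such that
$$\langle x\xi y^*,\xi\rangle=\tau(\Phi(x)y^*),\qquad x,y\in M.$$
Expanding $\|a\xi-\xi a\|^2$ shows that $\xi$ is $A$-central.

At an even step $k$, write this bimodule as $L^2(\mathbb M_n)\otimes\mathcal K$. Then $\xi=\sum_se_{ss}\otimes\xi_s$, where $\xi_s$ is $B_s$-central and $\sum_s\|\xi_s\|^2e_{ss}=E_k(\Phi(1))\le 1$. Take vectors $\zeta_s$ as in Lemma 2.2$(a)$. Let $\zeta_s(i)$ be their coordinates in an orthonormal basis of their span, and put $b_{k,i}=\sum_s\zeta_s(i)e_{ss}$.

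Then $\sum_ib_{k,i}^*b_{k,i}\le E_k(\Phi(1))$. For $x,y\in\mathcal D_k$ we have $\langle\Phi(x),y\rangle=\frac1n\sum_{s\neq t}\langle x_{st}\xi_ty_{st}^*,\xi_s\rangle$, so
$$\Big|\langle\Phi(x),y\rangle-\sum_i\langle b_{k,i}^*xb_{k,i},y\rangle\Big|\le n_k\varepsilon_k.\tag{3.2}$$

The sum in (3.2) equals $\mathrm{Tr}(K_kT_{x,y})$, where $K_k=\sum_i\langle\,\cdot\,,b_{k,i}\rangle b_{k,i}$ is a positive operator on $L^2A$ of trace at most $1$. Along a subsequence, $K_k$ converges in the dual of the compact operators to a positive trace class operator $K=\sum_{i\ge1}\langle\,\cdot\,,b_i\rangle b_i$, with $b_i\in L^2A$. For $f\in A_+$, lower semicontinuity of the trace gives
$$\tau\Big(f\sum_i|b_i|^2\Big)=\mathrm{Tr}(Kf)\le\liminf_k\mathrm{Tr}(K_kf)\le\tau(f\Phi(1)).$$
Hence $b_i\in A$, and $b_0:=\Phi(1)-\sum_{i\geq1}b_i^*b_i$ is positive.

Since $T_{x,y}$ is compact, (3.2) yields
$$\langle\Phi(x),y\rangle=\mathrm{Tr}(KT_{x,y})=\sum_{i\geq1}\langle b_i^*xb_i,y\rangle,\qquad x,y\in\mathcal D.$$
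So (1.1) holds on $M\ominus A$. It holds on $A$ by the choice of $b_0$.

$(c)$ *Each mark can be detected.* Let $(w,c)$ be a mark with $\sigma$ extending $w$, and let $k$ run through the steps at which it is used. With the notation of Lemma 2.3, put
$$f_k=\sum_{s,t\in I,\ s\ne t}\ \sum_{\alpha,\beta}\gamma^{st}_{\alpha\beta}\,(e_{ss}\otimes q_{s\alpha})\otimes(e_{tt}\otimes q_{t\beta})\in A_{k+1}\odot A_{k+1}.$$
Then $\|f_k\|\le1$. The bound on $\|\gamma^{st}\|$ gives
$$|(\tau\otimes\tau)(f_k(a\otimes b))|\le\varepsilon_k,\qquad a,b\in(A)_1.\tag{3.3}$$

If $x\in\mathrm{span}\,\mathcal D_k$, then $x$ commutes with the projections $q_{s\alpha}$ and has zero diagonal. Hence
$$\langle f_k\cdot x,x\rangle=\sum_{s,t\in I,\ s\neq t}\|e_{ss}xe_{tt}\|_2^2\ l^{-2}\sum_{\alpha,\beta}\gamma^{st}_{\alpha\beta}w^{st}_{\alpha\beta}.$$
By Lemma 2.3$(b)$ and density,
$$\langle f_k\cdot x,x\rangle\to\kappa\|cxc\|_2^2,\qquad x\in\mathcal H_A.\tag{3.4}$$

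$(d)$ *Isomorphisms between corners.* Let $\theta$ be as in the statement. It multiplies $\tau$ by $\lambda=\tau(q)/\tau(p)$. By $(b)$ and Proposition 1.2$(a)$, it suffices to show that $\sigma=\sigma'$, $p=q$, and $\theta$ is the identity on $A^\sigma p$.

Suppose this fails. We claim that there are a mark $(w,c)$, with $\sigma$ extending $w$, and a non-zero projection $p_0\le pc$ in $A^\sigma$, such that one of the following holds:

$(i)$ $\sigma'$ does not extend $w$;

$(ii)$ $\sigma'=\sigma$ and $\theta(p_0)\le1-c$.

If $\sigma\ne\sigma'$, take $c=1$, $p_0=p$ and a suitable $w$. Now let $\sigma=\sigma'$, and suppose that $\theta(pc)\le c$ for every projection $c\in\bigcup_kA_k^\sigma$. Applying this to $c$ and $1-c$ gives $\theta(pc)=qc$. By normality, $\theta(pa)=qa$ for all $a\in A^\sigma$. This forces $p=q$ and $\theta|_{A^\sigma p}=\mathrm{id}$, contrary to our assumption. So $\theta(pc)(1-c)\neq0$ for some such $c$, and we let $p_0$ be the preimage of this projection under $\theta$. This proves the claim.

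With $f_k$ as in $(c)$, put
$$f_k'=(\theta\otimes\theta)\big(f_k(p_0\otimes p_0)\big)\in A^{\sigma'}\odot A^{\sigma'}.$$
We will show that
$$\langle f_k'\cdot y,y\rangle\to0,\qquad y\in\mathcal H_{A^{\sigma'}}.\tag{3.5}$$
Since $\|f_k'\|\le1$, we may assume $y\in\mathrm{span}\,\mathcal D$. From here on, $\mathcal D$, $E_j$ and the matrix units refer to $\sigma'$. Put $\nu(f)=\langle f\cdot y,y\rangle$ and $\nu_j=\nu\circ(E_j\otimes E_j)$, and take $k$ large.

First, $f_k'$ is a sum of at most $n_{k+1}^2$ elementary tensors of contractions. By (3.1) at level $k+1$, it follows that $\nu(f_k')-\nu_{k+1}(f_k')\to0$.

Second, $\nu_{k+1}(f_k')=\nu_k(f_k')$. In case $(i)$ this holds because $A_{k+1}^{\sigma'}=A_k^{\sigma'}$. In case $(ii)$, $f_k'$ is supported under $(1-c)\otimes(1-c)$. There $\nu_{k+1}$ and $\nu_k$ agree, by Lemma 2.3$(a)$ and because $y$ has zero diagonal.

Third, if $n=\dim A_k^{\sigma'}$, then
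$$\nu_k(f_k')=\sum_{s,t}n^2\,\|e_{ss}ye_{tt}\|_2^2\ (\tau\otimes\tau)\big(f_k'(e_{ss}\otimes e_{tt})\big).$$
Pulling back by $\theta$ and using (3.3), we get $|\nu_k(f_k')|\le\lambda^2n_k^2\varepsilon_k\|y\|_2^2\to0$. This proves (3.5).

Finally, choose $0\ne x\in p_0Mp_0$ orthogonal to $A^\sigma$. Then $\theta(x)$ is orthogonal to $A^{\sigma'}$. Since $p_0\le c$, (3.4) gives
$$\langle f_k'\cdot\theta(x),\theta(x)\rangle=\lambda\langle f_k\cdot x,x\rangle\to\lambda\kappa\|x\|_2^2>0,$$
which contradicts (3.5). $\square$

**3.2. Theorem.** *Every separable McDuff II₁ factor contains a Schur MASA that is coarse of infinite multiplicity.*

*Proof.* We repeat the construction with a single sequence $A_k$, using Lemma 2.2 at every step. At step $k$ we also add to $F_k$, and to the later $F_j$, the elements $e_{st}\otimes u_i$ for $s\ne t$, where $u_1,\dots,u_k\in Q$ are orthonormal unitaries. Parts $(a)$ and $(b)$ above are unchanged, so the limit $A=L^\infty(X)$ is a Schur MASA.

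For $x,y\in\mathcal D_k$ and $j\geq k$, let $\rho^j_{x,y}$ be the step function on $X\times X$ which is the density of the functional $a\otimes b\mapsto\tau(E_j(a)xE_j(b)y^*)$. Lemma 2.2$(c)$ gives $\|\rho^{j+1}_{x,y}-\rho^j_{x,y}\|_1\le n_j\varepsilon_j$. Hence $a\otimes b\mapsto\tau(axby^*)$ has a density $\rho_{x,y}\in L^1(X\times X)$, and
$$\|\rho_{x,y}-\rho^k_{x,y}\|_1\le2^{1-k}n_k^{-3}.$$
Since $\mathcal D$ is total, $\mathcal H_A$ is a direct integral $\int^\oplus\mathcal K_z\,dz$ over $X\times X$ with the product measure. Moreover, $\rho_{x,y}(z)=\langle x_z,y_z\rangle$.

Fix $s\neq t$ at step $k$, and put $x_i=e_{st}\otimes u_i$. On the rectangle $e_{ss}\otimes e_{tt}$ we have $\rho^k_{x_i,x_j}=n_k\delta_{ij}$. By Markov's inequality, the Gram matrix $(\rho_{x_i,x_j}(z))_{i,j\le k}$ is invertible on this rectangle, outside a set of measure at most $2^{1-k}k^2n_k^{-4}$.

The diagonal rectangles have total measure $1/n_k$. So $\dim\mathcal K_z\geq k$ outside a set of measure at most $2^{1-k}k^2+1/n_k$, which tends to $0$. Thus $\dim\mathcal K_z=\infty$ almost everywhere. $\square$

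**3.3. Corollary.** *If $M$ is a separable McDuff II₁ factor, for instance if $M=R$, then $\mathrm r_{\rm ss}(M)=\mathfrak c$. This rank is attained by supersingular MASAs that are contained in no proper subfactor of $M$.*

*Proof.* The MASAs $A^\sigma$ of Theorem 3.1 are supersingular and mutually disjoint, so $\mathrm r_{\rm ss}(M)\geq\mathfrak c$. The reverse inequality holds because $M$ has only $\mathfrak c$ abelian subalgebras. The last assertion follows from Proposition 1.2$(b)$. $\square$

Following [HP24], a II₁ factor has *property* $\mathrm U_2$ if all its separable diffuse abelian subalgebras are unitarily conjugate. All U-factors, and in particular all ultraproduct II₁ factors, have this property. It passes to amplifications ([HP24], Section 1, in particular 1.6).

**3.4. Corollary.** *Let $M$ be a II₁ factor with property $\mathrm U_2$, for instance an ultraproduct II₁ factor. For any abelian von Neumann subalgebras $B_1,B_2\subset M$, the $B_1$–$B_2$ bimodule $L^2M$ contains an infinite multiple of a non-zero bimodule. In particular, every MASA of $M$ has $\infty$ in its Pukánszky invariant, $M$ has no s-MASA, and $\mathrm r_{\rm s}(M)=0$.*

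*Proof.* We may assume that $B_1$ and $B_2$ are MASAs. Embed $R$ in $M$, and let $A\subset R$ be given by Theorem 3.2. Each $B_i$ contains a separable diffuse subalgebra. By $\mathrm U_2$, there are therefore unitaries $u_i\in M$ with $A\subset u_iB_iu_i^*$.

The unitary $\xi\mapsto u_1\xi u_2^*$ of $L^2M$ lets us replace $B_i$ by $u_iB_iu_i^*$. Then $B_1,B_2\subset A'\cap M$, and Theorem 1.3 applies.

For a MASA $B=B_1=B_2$, this shows that $(B\vee JBJ)'$ has a summand of type $\mathrm I_\infty$, so $B$ is not an s-MASA. The same applies to all corners of $M$, whence $\mathrm r_{\rm s}(M)=0$. $\square$

## 4. Further considerations

*4.1. Arbitrary separable factors.* Part of Theorem 3.1 survives without the McDuff assumption. By [P18], every separable II₁ factor $M$ contains a copy of $R$ such that $L^2M\ominus L^2R$ is a multiple of the coarse bimodule $L^2R\otimes L^2R$. The MASAs $A^\sigma\subset R$ are then maximal abelian in $M$.

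Let $\theta:pMp\to qMq$ be an isomorphism carrying $A^\sigma p$ onto $A^{\sigma'}q$. By (3.3), the elements $f_k'$ in part $(d)$ tend weakly to $0$ in $A^{\sigma'}\overline\otimes A^{\sigma'}$. So (3.5) also holds for $y\in L^2M\ominus L^2R$. Running the argument of $(d)$ with $x\in p_0Rp_0$, we obtain $\sigma=\sigma'$, $p=q$ and $\theta|_{A^\sigma p}=\mathrm{id}$.

Thus every separable II₁ factor has continuum many mutually disjoint MASAs on which all symmetries of all corners act trivially.

*4.2. Maximal amenability.* If the McDuff factor $M$ is non-amenable, then each $A^\sigma$ is maximal amenable, since by Proposition 1.2$(b)$ any larger subalgebra contains a corner of $M$. The first maximal amenable MASAs in McDuff factors were found by Shen, in infinite tensor products of free group factors [Sh06].

*4.3. Remaining problems.* Lemma 2.2 requires matrix algebras that commute with the averaging unitaries. It therefore does not decide whether every separable II₁ factor has a supersingular MASA, and the free group factors are the natural test case. Corollary 3.4 concerns abelian subalgebras only. We do not know whether $L^2(R^\omega)$ can be finitely generated as a bimodule over two non-separable amenable subalgebras.
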